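\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\CC{{\mathbb C}}
\def\R{{\mathcal R}}
\def\p{{\bf p}}
\def\q{{\bf q}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}

\title[The Schlickewei--Viola conjecture]{Multiplicative relations and the
Schlickewei--Viola conjecture on generalized Vandermonde determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schlickewei and Viola conjectured that, if no ratio of the numbers
$\alpha_1,\ldots,\alpha_k$ is a root of unity, then $\det(\alpha_j^{y_i})$ has
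boundedly many integer zeros, up to translation, at which any $k-1$ rows and any
$k-1$ columns are independent. We show that this holds if and only if $k\leq4$.
We also prove that the number of such zeros of size at most $H$ is
$O_k(H^\delta)$, where $\delta$ is the number of independent multiplicative
relations among the ratios $\alpha_j/\alpha_1$, and that this exponent is optimal.
\end{abstract}

\maketitle

\section{Introduction}
Let $k\geq3$ and $\alpha=(\alpha_1,\ldots,\alpha_k)\in(\CC^*)^k$. We say that
$\alpha$ is \textit{non-degenerate} if $\alpha_i/\alpha_j$ is not a root of unity
for any $i\neq j$. For $y=(y_1,\ldots,y_k)\in\ZZ^k$, set
\[M(y):=\begin{pmatrix}
\alpha_1^{y_1}&\cdots&\alpha_k^{y_1}\\
\vdots&&\vdots\\
\alpha_1^{y_k}&\cdots&\alpha_k^{y_k}
\end{pmatrix}.\]
We call $y$ a \textit{zero} if $\det M(y)=0$. A zero is \textit{admissible} if
every $(k-1)\times k$ and every $k\times(k-1)$ submatrix of $M(y)$ has rank $k-1$.
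Equivalently, $M(y)$ has rank $k-1$ and its left and right kernels are spanned by
vectors with no zero coordinate.

Adding the same integer to all the $y_i$ only rescales the columns, so we count
zeros with $y_1=0$:
\[\nu(\alpha,H):=\#\big\{y\ \text{admissible zero}:\ y_1=0,\
\textstyle\max_i|y_i|\leq H\big\}.\]
Since every finitely generated field of characteristic zero embeds in $\CC$,
nothing is lost by working with complex numbers.

\begin{example}
If the $\alpha_j$ are distinct positive real numbers, then Descartes' rule of
signs shows that there is no zero with distinct coordinates. So $\nu(\alpha,H)=0$.
\end{example}

\begin{example}\label{trinomial}
If $k\geq4$ and all the $\alpha_j$ are roots of a trinomial $X^p+aX^q+b$, then
$(0,p,q,y_4,\ldots,y_k)$ is a zero for every choice of $y_4,\ldots,y_k$. None of
these zeros is admissible, because the first three rows are dependent.
\end{example}

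\begin{example}\label{quintic}
Let $\alpha$ consist of the five roots of
\[X^5-2X^4+X^3+X^2-1=(X-1)(X^4-X^3+X+1).\]
We will see in Section \ref{sec:main} that
\begin{itemize}
\item $\alpha$ is non-degenerate,
\item $(1,2,-2,n,-n)$ is an admissible zero for all but finitely many even $n$.
\end{itemize}
For $n=4$, the relation among the rows can be read from the identity
\[(X^5-2X^4+X^3+X^2-1)(X^3+2X^2+1)=X^8-3X^6+4X^5-X^2-1.\]
\end{example}

A vector in the right kernel of $M(y)$ gives a linear recurrence sequence vanishing
at $y_1,\ldots,y_k$, and a vector in the left kernel gives a Laurent polynomial with
at most $k$ terms vanishing at $\alpha_1,\ldots,\alpha_k$. We refer to \cite{ESS,FS}
for the first point of view and to \cite{HT} for the second. Schlickewei and Viola
\cite{ScV} proved that, for non-degenerate $\alpha$, there are at most
$\exp\big((6k!)^{3k!}\big)$ zeros with $y_1=0$ at which \textit{all} the proper
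minors of $M(y)$ are nonzero. Example \ref{trinomial} shows why some condition of
this kind is needed, and they proposed that admissibility should be enough. We
follow the formulation recorded in \cite[Section 2]{SiV}.

\begin{conjecture}[Schlickewei--Viola]\label{conj}
For non-degenerate $\alpha\in(\CC^*)^k$, the number of admissible zeros with
$y_1=0$ is bounded by a function of $k$ alone.
\end{conjecture}

At an admissible zero the minors of orders $1$, $2$ and $k-1$ are nonzero, so for
$k\leq4$ the conjecture is contained in the theorem of \cite{ScV}. The closest later
work that we know is by Silverman and Viray \cite{SiV}. They obtain a uniform bound
when the $\alpha_j$ are multiplicatively independent and the $y_i$ are powers of a
fixed integer. In that setting they need only the condition on the rows, and they
also treat rectangular matrices.

Our first result decides the conjecture for every $k$. In all the remaining cases
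it fails, even as a finiteness statement.

\begin{theorem}\label{main}
Conjecture \ref{conj} holds if and only if $k\leq4$. More precisely, for every
$k\geq5$ there are algebraic units $\alpha_1,\ldots,\alpha_k$ such that:
\begin{itemize}
\item the absolute values $|\alpha_j|$ are pairwise distinct, so that $\alpha$ is
non-degenerate,
\item $\nu(\alpha,H)\gg H^{\lfloor(k-3)/2\rfloor}$ as $H\to\infty$.
\end{itemize}
\end{theorem}

These examples have many multiplicative relations, and it turns out that such
relations are the only possible cause of failure. Set
\[\R(\alpha):=\Big\{e\in\ZZ^k:\ \sum_je_j=0,\ \prod_j\alpha_j^{e_j}=1\Big\},
\qquad\delta(\alpha):=\rank\R(\alpha).\]
Thus $\delta(\alpha)=0$ if and only if $\alpha_2/\alpha_1,\ldots,\alpha_k/\alpha_1$
are multiplicatively independent.

\begin{theorem}\label{upper}
Let $\alpha\in(\CC^*)^k$ be non-degenerate, and put
\[r:=\min\big\{\delta(\alpha),\,\max\{k-4,0\}\big\},\qquad c(k):=(8\,k!)^{9(k!)^5}.\]
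The admissible zeros with $y_1=0$ lie in at most $c(k)$ translates of subgroups of
$\ZZ^k$ of rank at most $r$. Consequently
\[\nu(\alpha,H)\leq c(k)\,(2H+1)^r.\]
In particular, for every $k$, Conjecture \ref{conj} holds for the tuples with
$\delta(\alpha)=0$.
\end{theorem}

\begin{example}
Suppose that $\alpha$ is non-degenerate and consists of the roots of an irreducible
polynomial of prime degree $k$ over a subfield of $\CC$. The Galois group contains a
$k$-cycle, which acts irreducibly on the hyperplane $\sum e_j=0$ of $\QQ^k$ and
preserves its proper subspace $\R(\alpha)\otimes\QQ$. Hence $\delta(\alpha)=0$ and
$\nu(\alpha,H)\leq c(k)$.
\end{example}

The exponent $\delta(\alpha)$ is best possible in a strong sense. Whatever lattice
of relations is prescribed, the exponent is attained after adding numbers which
bring no new relation.

\begin{theorem}\label{sharp}
Let $\beta\in(\CC^*)^\ell$ be non-degenerate, with $\delta:=\delta(\beta)\geq1$.
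There are an integer $k<2\ell^4$ and numbers $\gamma_1,\ldots,\gamma_{k-\ell}$,
algebraic over $\QQ(\beta_1,\ldots,\beta_\ell)$, such that
$\alpha:=(\beta_1,\ldots,\beta_\ell,\gamma_1,\ldots,\gamma_{k-\ell})$ satisfies:
\begin{itemize}
\item $\R(\alpha)=\R(\beta)\times\{0\}$, so that $\alpha$ is non-degenerate and
$\delta(\alpha)=\delta$,
\item $\nu(\alpha,H)\asymp H^\delta$ as $H\to\infty$.
\end{itemize}
\end{theorem}

So a single relation among three of the $\alpha_j$, however large its exponents
are, can produce infinitely many admissible zeros. If one asks instead for the
largest exponent of growth for a given $k\geq5$, our results place it between
$\lfloor(k-3)/2\rfloor$ and $k-4$. These agree for $k=5$, and we do not determine
the exact value for $k\geq6$.

In Section \ref{sec:lattices} we attach lattices to the zeros, bound their ranks,
and deduce Theorem \ref{upper}. Section \ref{sec:main} contains the proof of
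Theorem \ref{main}. In Section \ref{sec:galois} we study sparse multiples of
polynomials with symmetric Galois group and use them to prove Theorem \ref{sharp}.

\section{Unit equations and the lattices of zeros}\label{sec:lattices}
Our Diophantine input is the theorem of Evertse, Schlickewei and Schmidt
\cite{ESS}, which we quote with the bound of Amoroso and Viada.

\begin{theorem}\cite[Theorem 6.2]{AV}\label{unit}
Let $a_1,\ldots,a_n\in\CC^*$ and let $\Gamma\subset(\CC^*)^n$ be a subgroup of
finite rank $\rho$. The equation $a_1x_1+\cdots+a_nx_n=1$ has at most
$(8n)^{4n^4(n+\rho+1)}$ solutions $x\in\Gamma$ for which no nonempty subsum of the
left hand side vanishes.
\end{theorem}

For a permutation $\sigma\in S_k$ put $m_\sigma(y):=\prod_i\alpha_{\sigma(i)}^{y_i}$.
Each $m_\sigma$ is a homomorphism $\ZZ^k\to\CC^*$, and
$\det M(y)=\sum_\sigma\sgn(\sigma)m_\sigma(y)$.

\begin{definition}
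A partition $\pi$ of the set $S_k$ is \textit{adapted} to $y$ if
$\sum_{\sigma\in P}\sgn(\sigma)m_\sigma(y)=0$ for each part $P$ of $\pi$. The
\textit{lattice} of $\pi$ is
\[\Lambda_\pi:=\{b\in\ZZ^k:\ m_\sigma(b)=m_\tau(b)\ \text{whenever $\sigma,\tau$
lie in the same part}\}.\]
\end{definition}

Note that $(1,\ldots,1)\in\Lambda_\pi$, and that $y+\Lambda_\pi$ consists of zeros
if $\pi$ is adapted to $y$. The next statement is the standard splitting into
vanishing subsums, which goes back to Laurent \cite{La} and is also the starting
point of \cite{ScV,SiV}.

\begin{proposition}\label{cosets}
The set of zeros is a union of at most $c(k)$ cosets $y+\Lambda_\pi$. In each of
them, $\pi$ is adapted to every point of the coset.
\end{proposition}

\begin{proof}
For each zero $y$ choose a partition $\pi$ into minimal vanishing subsums. If
$\{\sigma_0,\ldots,\sigma_n\}$ is a part, then $n\geq1$ and the vector
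$\big(m_{\sigma_i}(y)/m_{\sigma_0}(y)\big)_{1\leq i\leq n}$ solves
$-\sum_i\sgn(\sigma_i\sigma_0)x_i=1$ with no vanishing subsum. It lies in a fixed
homomorphic image of $\ZZ^k/\ZZ(1,\ldots,1)$, so it takes at most
$(8n)^{4n^4(n+k)}$ values. Since $n+k\leq2\,k!$ and the sum of $n^4$ over the parts
is at most $(k!)^4$, each $\pi$ gives at most $(8\,k!)^{8(k!)^5}$ families of such
vectors. There are at most $(k!)^{k!}$ partitions. Finally, two zeros with the same
partition $\pi$ and the same vectors differ by an element of $\Lambda_\pi$, and
translating by such an element multiplies all the terms of a part by one factor.
\end{proof}

For the rest of this section $\alpha$ is non-degenerate, $y$ is an admissible zero,
and $\pi$ is adapted to $y$. Write $M=(M_{ij})$ for $M(y)$, and let $u$ and $v$ span
its left and right kernels. As $M$ has rank $k-1$, we can scale $u$ so that the
cofactor of $M_{ij}$ is $u_iv_j$. By admissibility, all these cofactors are nonzero.

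Let $A\subset\QQ^k$ be the orthogonal complement of $\R(\alpha)$, a space of
dimension $k-\delta(\alpha)$. If $b\in\Lambda_\pi$ and $\sigma,\tau$ lie in the same
part, then $\sum_ib_i({\bf e}_{\sigma(i)}-{\bf e}_{\tau(i)})\in\R(\alpha)$, where the
${\bf e}_j$ are the standard basis vectors. So for $a\in A$ the weight
$\sum_ib_ia_{\sigma(i)}$ is constant on each part. Summing part by part, we obtain
\begin{equation}\label{identity}
\det\big(M_{ij}\,t^{b_ia_j}\big)=
\sum_{\sigma\in S_k}\sgn(\sigma)\,m_\sigma(y)\,t^{\sum_ib_ia_{\sigma(i)}}=0
\end{equation}
in $\CC[t^{\pm1}]$, for all $a\in A\cap\ZZ^k$ and $b\in\Lambda_\pi$. We get one bound
for the rank of $\Lambda_\pi$ by looking at this identity near $t=1$, and another by
looking near $t=\infty$.

\begin{proposition}\label{tangent}
We have $\rank\Lambda_\pi\leq\delta(\alpha)+1$.
\end{proposition}

\begin{proof}
Differentiating (\ref{identity}) at $t=1$ gives
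\[0=\sum_{i,j}b_ia_j\,M_{ij}\,u_iv_j=b^{T}Wa,\qquad W:=\diag(u)\,M\,\diag(v).\]
Both diagonal matrices are invertible, so $W$ has rank $k-1$. Hence
$W(A\otimes\CC)$ has dimension at least $k-\delta(\alpha)-1$. Its annihilator
contains $\Lambda_\pi$ and has dimension at most $\delta(\alpha)+1$.
\end{proof}

\begin{proposition}\label{leading}
We have $\rank\Lambda_\pi\leq\max\{k-3,1\}$.
\end{proposition}

\begin{proof}
By non-degeneracy, no ${\bf e}_i-{\bf e}_j$ with $i\neq j$ lies in
$\R(\alpha)\otimes\QQ$. So we can fix $a\in A\cap\ZZ^k$ with pairwise distinct
coordinates. Put two row indices $i,i'$ in the same \textit{block} if $b_i=b_{i'}$
for all $b\in\Lambda_\pi$. If there are $m$ blocks, then $\rank\Lambda_\pi\leq m$.

Choose $b\in\Lambda_\pi$ taking different values on different blocks. Order the rows
by increasing $b_i$ and the columns by increasing $a_j$. By the rearrangement
inequality, $\sum_ib_ia_{\sigma(i)}$ is maximal exactly when $\sigma$ preserves
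every block. The coefficient of this power of $t$ in (\ref{identity}) is, up to
sign, the product of the $m$ corresponding diagonal minors of $M$, so one of them
vanishes. Now the $y_i$ are distinct, because any two rows are independent. Hence
$(\alpha_j/\alpha_{j'})^{y_i-y_{i'}}\neq1$ for $i\neq i'$ and $j\neq j'$, and all the
minors of order one or two are nonzero. It follows that some block has at least
three elements, and $m\leq k-2$.

If $\rank\Lambda_\pi<m$ we are done. Otherwise $\Lambda_\pi$ contains a nonzero
multiple of the indicator vector of each block. If $\{i\}$ were a block, we could
take $b=n{\bf e}_i$ with $n\neq0$ and expand (\ref{identity}) along row $i$, getting
$\sum_jM_{ij}u_iv_j\,t^{na_j}=0$. This is impossible, since the exponents are
distinct and the coefficients are nonzero. So all the blocks have at least two
elements, and $m\leq\lfloor(k-1)/2\rfloor\leq\max\{k-3,1\}$.
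\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Keep those cosets of Proposition \ref{cosets} which contain an admissible zero. By
Propositions \ref{tangent} and \ref{leading} their lattices have rank at most $r+1$.
These lattices contain $(1,\ldots,1)$, so each coset meets $\{y_1=0\}$ in a translate
of a subgroup of rank at most $r$. Such a translate projects injectively to some set
of at most $r$ coordinates, and therefore has at most $(2H+1)^r$ points in $[-H,H]^k$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:main}
The case $k\leq4$ follows from \cite{ScV}, and also from Theorem \ref{upper}.
Suppose then that $k\geq5$, and set
\[m:=\lfloor k/2\rfloor,\qquad r:=\lfloor(k-3)/2\rfloor=k-m-2,\qquad
\varepsilon:=(-1)^{k+1}.\]
For $n\in\ZZ$ consider the Laurent polynomials
\[P_n(z):=z^n+\varepsilon(-z)^{-n},\qquad Q_n(z):=z^n-\varepsilon(-z)^{-n}.\]
Given $\theta_1,\ldots,\theta_m\in\CC^*$, we let $\alpha$ consist of the $2m$ numbers
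$\theta_j$ and $-1/\theta_j$, together with the number $1$ if $k$ is odd.

\begin{proposition}\label{family}
Suppose that $\alpha$ is non-degenerate and that, for some odd integer $d$,
\begin{equation}\label{coincidence}
P_d(\theta_j)=P_2(\theta_j),\qquad j=1,\ldots,m.
\end{equation}
Then, for all but $O(H^{r-1})$ tuples of even integers $n_1,\ldots,n_r\in[1,H]$, the
integers
\[d,\ 2,\ -2,\ n_1,\ -n_1,\ \ldots,\ n_r,\ -n_r,\]
together with $0$ if $k$ is even, form an admissible zero.
\end{proposition}

\begin{proof}
After an invertible operation on each pair of columns $\theta_j,-1/\theta_j$, the row
with exponent $n$ becomes $R_n=(\p_n,\q_n)\in\CC^{r+2}\times\CC^m$. Here
$\q_n=(Q_n(\theta_j))_j$, and $\p_n$ is $(P_n(\theta_j))_j$ with an extra coordinate
$1$ if $k$ is odd. Condition (\ref{coincidence}) says that $\p_d=\p_2$. For even $n$
we have $R_{-n}=\varepsilon(\p_n,-\q_n)$, so that
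\begin{equation}\label{split}
(\p_n,0)=\tfrac12(R_n+\varepsilon R_{-n}),\qquad
(0,\q_n)=\tfrac12(R_n-\varepsilon R_{-n}).
\end{equation}
If $k$ is even, then $R_0=(0,\q_0)$ and $\q_0=(2,\ldots,2)$. In this proof, terms in
square brackets are present only when $k$ is even. Consider the conditions:
\begin{itemize}
\item[(a)] all the maximal minors of the $(r+1)\times(r+2)$ matrix with rows
$\p_2,\p_{n_1},\ldots,\p_{n_r}$ are nonzero;
\item[(b)] the vectors $[\q_0],\q_2,\q_{n_1},\ldots,\q_{n_r}$ form a basis of $\CC^m$,
and in the expansion $\q_d=[c_0\q_0]+c\,\q_2+\sum_{i=1}^rc_i\q_{n_i}$ we have
$c\neq\pm1$, and $[c_0],c_1,\ldots,c_r$ are nonzero.
\end{itemize}

These conditions imply admissibility. Indeed, by (\ref{split}) the $k-1$ rows other
than $R_d$ are independent, and
\[R_d=(\p_2,\q_d)=[c_0R_0]+\frac{1+c}2R_2+\varepsilon\,\frac{1-c}2R_{-2}
+\sum_{i=1}^r\frac{c_i}2\big(R_{n_i}-\varepsilon R_{-n_i}\big).\]
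So the rank is $k-1$ and every row occurs in the relation. The right kernel is
spanned by $(w,0)$, where $w$ spans the kernel of the matrix in (a) and hence has no
zero coordinate. In terms of the original columns, the coefficients of $\theta_j$ and
$-1/\theta_j$ are $w_j$ and $\varepsilon w_j$, and for odd $k$ the coefficient of $1$
is the extra coordinate of $w$. All of them are nonzero.

Next we check that $[\q_0],\q_2,\q_d$ are linearly independent. From the identity
$P_n^2-Q_n^2=4\varepsilon(-1)^n$ and (\ref{coincidence}), the $m$ points
$\big(Q_2(\theta_j),Q_d(\theta_j)\big)$ lie on the hyperbola $Y^2-X^2=8\varepsilon$.
The numbers $Q_2(\theta_j)^2=\theta_j^4+\theta_j^{-4}-2\varepsilon$ are pairwise
distinct, because $\theta_j^4=\theta_l^{\pm4}$ with $j\neq l$ would contradict
non-degeneracy. So no two of these points are equal or opposite. If $k$ is odd then
$m\geq2$, and the points do not lie on a line through the origin. If $k$ is even then
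$m\geq3$, and they do not lie on any line. This is the required independence.

It remains to count the tuples for which (a) or (b) fails. No $\theta_j$ is a root of
unity, so $\p_2$ has no zero coordinate and is independent of each ${\bf e}_j$.
Condition (a) asks that ${\bf e}_j,\p_2,\p_{n_1},\ldots,\p_{n_r}$ be a basis for
every $j$. Condition (b) asks that $[\q_0],\q_2,\q_{n_1},\ldots,\q_{n_r}$ be a basis,
and remain one when $\q_2$ is replaced by $\q_d\pm\q_2$, or when any other member is
replaced by $\q_d$. So we have finitely many requirements, each asking that a fixed
independent family be completed to a basis by some of the $\p_{n_i}$, or by some of
the $\q_{n_i}$.

If such a requirement fails, then for some $i$ the vector $\p_{n_i}$ or $\q_{n_i}$
lies in a proper subspace determined by $n_1,\ldots,n_{i-1}$. Then $n_i$ solves an
equation $\sum_j\lambda_j\alpha_j^n=0$, where $\lambda\neq0$ depends only on
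$n_1,\ldots,n_{i-1}$. The number of solutions of this equation is bounded in terms of
$k$, as in \cite{ESS}: each solution has a minimal vanishing subsum of nonzero terms,
Theorem \ref{unit} bounds the number of possible ratios of these terms, and one ratio
determines $n$ by non-degeneracy. Hence there are $O(H^{r-1})$ exceptional tuples.
\end{proof}

We now produce solutions of (\ref{coincidence}) with distinct absolute values. Fix an
odd integer $L>8m$, and put $\varphi_j:=2\pi j/L\in(0,\pi/4)$ and
$\omega_j:=e^{i\varphi_j}$ for $j=1,\ldots,m$. For odd $d$ we have
\[P_d(z)-P_2(z)=z^d-\varepsilon z^{-d}-z^2-\varepsilon z^{-2}.\]
Substitute $z=\omega_je^{s/d}$ and let $d\to\infty$ through odd multiples of $L$. The
resulting entire functions of $s$ converge, uniformly on compact sets, to
\[e^s-\varepsilon e^{-s}-\omega_j^2-\varepsilon\omega_j^{-2}.\]
This nonconstant function vanishes at
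\[s_j:=\begin{cases}
\operatorname{arcsinh}(\cos2\varphi_j)&\text{if }\varepsilon=1,\\
\operatorname{arcsinh}(\sin2\varphi_j)+i\pi/2&\text{if }\varepsilon=-1,
\end{cases}\]
and the real parts of $s_1,\ldots,s_m$ are positive and pairwise distinct. By
Hurwitz's theorem, $P_d-P_2$ has roots $\theta_j$ with
$d\log|\theta_j|\to\operatorname{Re}s_j$.

Fix $d>2$ so large that the $|\theta_j|$ are distinct and greater than one. Then the
entries of $\alpha$ have pairwise distinct absolute values. They are algebraic units,
since $z^d(P_d-P_2)\in\ZZ[z]$ is monic with constant term $\pm1$. Translating the
zeros of Proposition \ref{family} by $-d$, we get
$\nu(\alpha,H)\geq(H/2)^r-O(H^{r-1})$. This proves Theorem \ref{main}.\qed

\medskip
Example \ref{quintic} is the case $k=5$, $d=1$ of Proposition \ref{family}, because
$z^2(P_2-P_1)=z^4-z^3+z+1$. Only non-degeneracy has to be checked. If $\theta$ is a
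root of this quartic, then $x:=\theta-1/\theta$ satisfies $x^2-x+2=0$. As $x$ is not
purely imaginary, $|\theta|\neq1$, and the four roots are
$\theta,-1/\theta,\overline\theta,-1/\overline\theta$. So the only ratios of distinct
entries of $\alpha$ having modulus one are $(\theta/\overline\theta)^{\pm1}$. Now
\[\theta/\overline\theta+\overline\theta/\theta
=\tfrac12\big(|\theta+1/\theta|^2-|\theta-1/\theta|^2\big)
=\tfrac12\big(|x^2+4|-|x|^2\big)=\sqrt2-1.\]
The conjugate $-\sqrt2-1$ of this number lies outside $[-2,2]$, so
$\theta/\overline\theta$ is not a root of unity.

\section{The Galois-theoretic construction}\label{sec:galois}
The additional numbers in Theorem \ref{sharp} will be some of the roots of a sparse
polynomial $g$ of large degree. We first show that, when the Galois group of $g$ is
the symmetric group, Theorem \ref{upper} itself controls the sparse multiples of $g$.
Multiples are always taken in $\CC[X^{\pm1}]$, and $\supp(f)$ denotes the set of
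exponents occurring in $f$.

\begin{proposition}\label{uniform}
Let $K$ be a subfield of $\CC$, and let $g\in K[X]$ have degree $D\geq4$, roots
$\gamma_1,\ldots,\gamma_D$, and Galois group $S_D$.
\begin{itemize}
\item[(i)] If $\gamma_1^{e_1}\cdots\gamma_{D-1}^{e_{D-1}}\in K$ with $e_j\in\ZZ$, then
all the $e_j$ are zero.
\item[(ii)] If $Y\subset\ZZ$ is finite and the matrix
$(\gamma_j^y)_{y\in Y,\,j\leq D}$ has rank $\rho$, then any $\rho$ of its columns are
independent.
\item[(iii)] There is a constant $B$ with the following property. Suppose that a set
$Y$ of fewer than $D$ integers is split into parts at mutual distance greater than
$B$. Then every multiple of $g$ supported on $Y$ is a sum of multiples of $g$
supported on the individual parts.
\end{itemize}
\end{proposition}

\begin{proof}
(i) If $e_j\neq0$, then applying the transposition $(j\ D)$ shows that
$\gamma_j/\gamma_D$ is a root of unity. By symmetry so is $\gamma_1/\gamma_2$. This
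ratio then lies in an abelian extension of $K$, so it is fixed by the alternating
group. The cycle $(2\ 3\ 4)$ gives $\gamma_2=\gamma_3$, a contradiction.

(ii) The Galois group acts transitively on the sets of $\rho$ columns, and it
preserves linear independence.

(iii) The multiples of $g$ supported on $Y$ are the linear relations among the rows
of the matrix in (ii), and they are spanned by the relations of minimal support. It
is enough to bound the diameter of such a support $C$. Put $c:=\#C<D$. By (i) any two
rows are independent, so $c\geq3$. The rows indexed by $C$ have rank $c-1$, and by
(ii), applied to $C$, any $c-1$ columns form a basis of their column space. Hence the
square matrix $(\gamma_j^y)_{y\in C,\,j\leq c}$ has the same row relations as the
whole $c\times D$ matrix, and any $c-1$ of its columns are independent. So $C$, in any
order, is an admissible zero for $(\gamma_1,\ldots,\gamma_c)$. By (i) this tuple is
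non-degenerate and has $\delta=0$. Theorem \ref{upper} leaves only finitely many
possibilities for $C$ up to translation.
\end{proof}

Let now $\beta$ be as in Theorem \ref{sharp}, which forces $\ell\geq3$, and put
$K:=\QQ(\beta_1,\ldots,\beta_\ell)$. Subscripts ranging over $1,\ldots,\ell$ are read
cyclically. By Lagrange interpolation, for $s=1,\ldots,\ell$ there is a polynomial
$\eta_s\in K[X]$ of degree less than $\ell$ such that $h_s:=X^{2\ell s}\eta_s$
satisfies
\begin{equation}\label{values}
h_s(\beta_s)=1,\qquad h_s(\beta_{s+1})=-1,\qquad h_s(\beta_j)=0\quad(j\neq s,s+1).
\end{equation}

\begin{proposition}\label{design}
There is a polynomial $g\in K[X]$, of degree $D>2\ell^4$ and with Galois group $S_D$,
such that the sets $Y_s:=\supp(gh_s)$ and $Y:=\bigcup_sY_s$ satisfy:
\begin{itemize}
\item[(i)] the $Y_s$ are pairwise disjoint, and $\ell<\#Y<2\ell^4$;
\item[(ii)] the multiples of $g$ supported on $Y$ are the linear combinations of
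$gh_1,\ldots,gh_\ell$;
\item[(iii)] $\supp(X^Dh_1)\subset Y_1$, and
$g(\beta_1)\beta_1^{-D}\neq g(\beta_2)\beta_2^{-D}$.
\end{itemize}
\end{proposition}

\begin{proof}
For polynomials $f,\eta$ of degree less than $\ell$, let $\langle f,\eta\rangle$ be
the coefficient of $X^{\ell-1}$ in $f\eta$. This is a perfect pairing. For each $s$
choose a basis over $K$ of the hyperplane orthogonal to $\eta_s$, and list all these
bases together as $g_1,\ldots,g_N$, with $N=\ell(\ell-1)$. Put $g_0:=\mu X+\tau$,
$g_{N+1}:=1$, $E:=2\ell^4$ and
\[g:=\sum_{p=0}^{N+1}X^{pE}g_p,\qquad D:=\deg g=(N+1)E.\]

If $\mu,\tau$ are indeterminates, then $g$ has Galois group $S_D$ over $K(\mu,\tau)$.
We recall the classical argument (cf.\ \cite[Section 4.4]{Se}). Write
$g=G+\mu X+\tau$ with $G\in K[X]$. The roots $x$ of $G'+\mu$ are transcendental over
$K$, so $G''(x)\neq0$ and they are simple. The critical value $G(x)+\mu x$ has
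derivative $x$ with respect to $\mu$, so different critical points have different
critical values. The monodromy group of the map $G+\mu X$ over $\overline{K(\mu)}$ is
therefore transitive and generated by transpositions, and it equals $S_D$.

The field $K$ is finitely generated over $\QQ$, so by Hilbert's irreducibility
theorem \cite[Chapter 13]{FJ} the Galois group remains $S_D$ for a Zariski dense set
of values $(\mu,\tau)\in K^2$. The difference
$g(\beta_1)\beta_1^{-D}-g(\beta_2)\beta_2^{-D}$ is a nonzero polynomial in $\mu,\tau$,
as the coefficient of $\tau$ is $\beta_1^{-D}-\beta_2^{-D}\neq0$. We fix
$\mu,\tau\in K$ for which the group is $S_D$ and this difference is nonzero.

Each $g_ph_s$ is nonzero and supported in the interval $[2\ell s,2\ell s+2\ell-2]$.
These $\ell$ intervals are disjoint and contained in $[0,E)$. So there is no overlap
among the polynomials $X^{pE}g_ph_s$. This gives (iii), the disjointness of the $Y_s$,
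and
\[\ell<\#Y\leq\ell(N+2)(2\ell-1)<2\ell^4.\]

To prove (ii), suppose that $gh$ is supported on $Y\subset[0,D+2\ell^2+\ell-1]$.
Since $g(0)\neq0$, $h$ is a polynomial of degree at most $2\ell^2+\ell-1$. So every
$g_ph$ has degree less than $E$, and
\[\supp(g_ph)\subset\bigcup_s\supp(g_ph_s),\qquad p=0,\ldots,N+1.\]
Taking $p=N+1$ we see that $h=\sum_sX^{2\ell s}\xi_s$ with $\deg\xi_s<\ell$. The
intervals above being disjoint, we get $\supp(g_p\xi_s)\subset\supp(g_p\eta_s)$ for
all $p$ and $s$. In particular $\langle g_p,\xi_s\rangle=0$ whenever
$\langle g_p,\eta_s\rangle=0$. By the choice of $g_1,\ldots,g_N$, it follows that
$\xi_s$ is a scalar multiple of $\eta_s$.
\end{proof}

\subsection*{Proof of Theorem \ref{sharp}}
Take $g$ and $Y$ as in Proposition \ref{design}, put $k:=\#Y<D$, and let
$\gamma_1,\ldots,\gamma_{k-\ell}$ be distinct roots of $g$. Proposition
\ref{uniform}(i) gives $\R(\alpha)=\R(\beta)\times\{0\}$, and then Theorem
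\ref{upper} gives $\nu(\alpha,H)\ll H^\delta$.

For the lower bound, consider the lattice
\[\Lambda:=\Big\{n\in\ZZ^\ell:\ n_1=0,\
\prod_{j=1}^\ell\beta_j^{\,n_j-n_{j-1}}=1\Big\}.\]
The map $n\mapsto(n_j-n_{j-1})_j$ is an isomorphism from $\Lambda$ onto $\R(\beta)$,
so $\Lambda$ has rank $\delta$. With $B$ as in Proposition \ref{uniform}(iii), call
$n\in\Lambda$ \textit{spread} if every nonzero difference $n_s-n_{s'}$ exceeds
$B+\max Y$ in absolute value. The other elements of $\Lambda$ lie in finitely many
cosets of subgroups of rank $\delta-1$. So there are $\gg H^\delta$ spread vectors in
$[-H,H]^\ell$.

For spread $n$, the set $Y(n):=\bigcup_s(Y_s+n_s)$ is a disjoint union with $k$
elements. A fixed ordering of $Y$ beginning with $\min Y_1$ turns $Y(n)$ into a vector
$y\in\ZZ^k$. This vector determines $n$, its first coordinate does not depend on $n$,
and its size is $\max_s|n_s|+O(1)$. It is therefore enough to prove that $y$ is an
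admissible zero.

Group the sets $Y_s+n_s$ according to the value of $n_s$. The resulting parts of
$Y(n)$ are at mutual distance greater than $B$, and each is a translate of a union of
some of the $Y_s$. By Propositions \ref{uniform}(iii) and \ref{design}(ii), the
multiples of $g$ supported on $Y(n)$ have the basis
\[f_s:=X^{n_s}gh_s,\qquad s=1,\ldots,\ell.\]
So the $k\times D$ matrix $(\gamma_j^{y_i})$ has rank $k-\ell$, and by Proposition
\ref{uniform}(ii) the columns of $\gamma_1,\ldots,\gamma_{k-\ell}$ form a basis of its
column space. In particular, a Laurent polynomial supported on $Y(n)$ which vanishes
at these $k-\ell$ roots is a multiple of $g$.

The left kernel of $M(y)$ thus consists of the combinations $\sum_sc_sf_s$ which
vanish at $\beta_1,\ldots,\beta_\ell$. Since $g$ is irreducible over $K$, we have
$g(\beta_j)\neq0$, and by (\ref{values}) the conditions are
\[c_j\beta_j^{\,n_j}=c_{j-1}\beta_j^{\,n_{j-1}},\qquad j=1,\ldots,\ell.\]
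Because $n\in\Lambda$, this cyclic system has a one-dimensional space of solutions,
spanned by a vector with all $c_s\neq0$. The supports of the $f_s$ partition $Y(n)$.
Hence $M(y)$ has rank $k-1$, and every row occurs in the relation.

Let $(v_1,\ldots,v_\ell,w_1,\ldots,w_{k-\ell})$ span the right kernel. This means that
\begin{equation}\label{right}
\sum_{j=1}^\ell v_jf(\beta_j)+\sum_{i=1}^{k-\ell}w_if(\gamma_i)=0
\qquad\text{whenever }\supp(f)\subset Y(n).
\end{equation}
Taking $f=f_s$ we get
\begin{equation}\label{chain}
v_s\,\beta_s^{\,n_s}g(\beta_s)=v_{s+1}\,\beta_{s+1}^{\,n_s}g(\beta_{s+1}),
\qquad s=1,\ldots,\ell.
\end{equation}
The $v_j$ are not all zero, because the last $k-\ell$ columns of $M(y)$ are
independent. By (\ref{chain}) none of them is zero, and we may scale the kernel vector
so that they lie in $K$.

Suppose that all the $w_i$ were zero. Recall that $n_1=0$, so we may take $f=X^Dh_1$
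in (\ref{right}), which gives $v_1\beta_1^D=v_2\beta_2^D$. Together with (\ref{chain})
for $s=1$, this contradicts Proposition \ref{design}(iii). So some $w_i$ is nonzero.

Finally, given the $v_j$, the linear system (\ref{right}) determines the $w_i$
uniquely, so they lie in the splitting field of $g$. Every permutation of
$\gamma_1,\ldots,\gamma_{k-\ell}$ is induced by an automorphism of this field over
$K$. Such an automorphism fixes the $v_j$ and the $\beta_j$, so by uniqueness it
permutes the $w_i$ in the same way. Hence all the $w_i$ are nonzero, and $y$ is
admissible.\qed

\end{document}
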